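\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title{The Cantor-Bendixson rank as a growth exponent of meromorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Aulicino, Pan and Su conjectured that a meromorphic differential of Cantor-Bendixson rank $k\geq2$ has about $L(\log L)^{k-2}$ saddle connections of length at most $L$. We prove this for every differential whose periods lie in a lattice, hence on a dense subset of every stratum. For these differentials, the zeta function of the saddle connections extends meromorphically to the plane, the order of its pole at $1$ is $k-1$, and the counting function has an expansion with a power saving. We also prove the conjecture for every Veech surface with a slit issued from a singularity, with exact asymptotics for all slits in non-periodic directions.
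\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Saddle connections of meromorphic differentials are stable objects in the correspondence of Bridgeland and Smith \cite{BS}. Counting them by length amounts to counting BPS states by mass, see \cite{KNTZ}. On a translation surface of finite area, the number $N(L)$ of saddle connections of length at most $L$ grows quadratically \cite{Ma}. In the presence of a pole, their directions form a closed countable set $\Theta$. Aulicino \cite{Au} proved that the Cantor-Bendixson rank $k$ of $\Theta$ is finite, and Tahar \cite{Ta2} bounded it by $2g+2$ in genus $g$.

One motivation for these bounds is a conjecture of Aulicino, Pan and Su, recorded in \cite{Ta2}. It states that for $k\geq2$,
\begin{equation}\label{conj}
N(L)\asymp L(\log L)^{k-2}.
\end{equation}
Aulicino, Masur, Pan and Su \cite{AMPS} studied surfaces in hyperelliptic components, slit along a saddle connection invariant under the involution. They proved the upper bound for all these surfaces, and the lower bound for almost all of them and for the Veech surfaces among them. Aulicino and Masur \cite{AM} obtained exact asymptotics for slit tori. The existence of asymptotics in other cases is left open in \cite{AMPS}.

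In this paper, we prove \eqref{conj} for two classes of surfaces of arbitrary genus, without any hyperellipticity or genericity assumption. The first one contains all differentials with rational periods, and so is dense in every stratum. For this class we describe all the saddle connections by finitely many products of Dehn twists, and we deduce the terms $L(\log L)^j$ of $N(L)$ for every $j$. The second one consists of Veech surfaces with a slit of arbitrary length and direction issued from a singularity. It contains the slit tori, and most of its members have a minimal component. We make no claim about differentials outside these classes.

The use of nested invariant subsurfaces comes from \cite{Au,Ta2}. The use of the horocycle flow fixing the slit comes from \cite{AMPS,AM}.

\section{Statement of main results}

Let $\phi$ be a meromorphic $1$-form with at least one pole on a compact connected Riemann surface $X$. We fix a finite nonempty set $\Sigma$ of marked points, containing the zeroes and none of the poles. Saddle connections are oriented and join points of $\Sigma$. For an arc $I$ of the unit circle (of any type, possibly the whole circle), $N(L,I)$ is the number of saddle connections $\gamma$ with direction in $I$ and length $|\gamma|\leq L$. We set
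$$Z(s,I)=\sum_{\mathrm{dir}(\gamma)\in I}|\gamma|^{-s}.$$

\begin{defn}
For a closed countable subset $A$ of the circle, $A^{\star}$ is its set of accumulation points and $A^{\star j}$ is the $j$-th iterate. The \textit{rank} of $A$ is the least $k$ such that $A^{\star k}$ is empty. The rank of a surface is that of $\Theta$.
\end{defn}

\begin{defn}
A surface is \textit{parabolic} if, in each direction, its invariant components of finite area are cylinders with commensurable moduli.
\end{defn}

The differential is parabolic as soon as its periods, relative to $\Sigma$, lie in a lattice of $\mathbb C$ (Lemma \ref{lattice}). Since periods are local coordinates, such differentials are dense in every stratum.

\begin{thm}\label{A}
Let $(X,\phi)$ be parabolic. Let $I$ be an arc, and assume that the closure of $\Theta\cap I$ has rank $k\geq2$.
\begin{enumerate}
\item The series $Z(s,I)$ converges for $\operatorname{Re}s>1$ and extends meromorphically to $\mathbb C$. Its poles are integers at most $1$. The pole at $s=1$ has order exactly $k-1$.
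\item There are $\delta>0$ and a polynomial $Q$ of degree exactly $k-2$ such that
$$N(L,I)=L\,Q(\log L)+O(L^{1-\delta}).$$
\end{enumerate}
\end{thm}

The leading coefficient of $Q$ is the finite sum \eqref{constant}. Degrees as large as we wish occur for the square-tiled examples of \cite{Au}. Through the canonical double cover, the theorem also applies to quadratic differentials with a pole of order at least two and central charges in $\mathbb Q[i]$.

Now let $M$ be a compact translation surface with a finite nonempty marked set $P$ containing its zeroes. We say that it is a \textit{Veech surface} if the derivatives of the affine automorphisms preserving $P$ form a lattice. Let $\sigma$ be a segment starting at a point of $P$, with no point of $P$ in its interior. We slit $M$ and a plane along $\sigma$, glue them crosswise, and mark $P$ and the ends of $\sigma$. This gives a differential with a double pole. Its saddle connections are the segments of $M$ between marked points that do not cross $\sigma$.

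\begin{thm}\label{B}
For every Veech surface $M$ and every such segment $\sigma$, the estimate \eqref{conj} holds whenever the rank $k$ is at least $2$. If moreover $\sigma$ is not a proper part of a saddle connection of $M$, there is $c>0$ such that
$$N(L)=(c+o(1))\,L(\log L)^{k-2}.$$
\end{thm}

The paper is organized as follows.
\begin{itemize}
\item Section 3 describes the segments whose direction is close to a given one.
\item Section 4 decomposes the saddle connections of a parabolic surface into families and proves Theorem \ref{A}.
\item Section 5 combines this decomposition with the equidistribution of horocycles and proves Theorem \ref{B}.
\end{itemize}

\section{Polygonal surfaces and directional foliations}

\subsection{Polygonal surfaces}

A \textit{polygonal surface} $Y$ is obtained from finitely many Euclidean triangles by gluing some pairs of sides by translations, so that each component keeps an unglued side. The unglued sides form the boundary. A \textit{segment} has no vertex in its interior, and a saddle connection is a segment between vertices. The number of triangles equals the total angle at the vertices divided by $\pi$.

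The core of $(X,\phi)$ contains all the saddle connections, and it is a finite union of triangles and saddle connections, see \cite{HKK,Ta1}. Its triangles form a polygonal surface having the same saddle connections as $X$, up to finitely many. It is therefore enough to work with polygonal surfaces.

\subsection{Strips}

Fix a direction $\theta$. On the boundary sides through which the flow in direction $\theta$ enters $Y$, remove the finitely many points whose trajectory hits a vertex. Along each remaining open interval, all trajectories cross the same sequence of triangles. They sweep an embedded region, so they return to the boundary because the area is finite. We call the open trapezoids so obtained the \textit{strips}. A strip has two \textit{ends} on the boundary and two \textit{lateral sides} parallel to $\theta$. There is a vertex on each lateral side and none in the interior of the ends.

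We denote by $R_\theta(Y)$ the polygonal surface that remains when the closed strips are removed and the rest is completed. It is the union of the invariant components in direction $\theta$. Its boundary consists of saddle connections parallel to $\theta$, because a separatrix reaching the interior of a boundary side has a strip on both sides.

The next lemma is a variant of \cite[Lemma 4.2]{Ta2} for individual segments.

\begin{lem}\label{confine}
The direction $\theta$ has a neighborhood $J_\theta$ with the following property. If a segment $\gamma$ has direction in $J_\theta\setminus\{\theta\}$, every maximal piece of $\gamma$ in a strip has an endpoint that is an endpoint of $\gamma$ and is not a vertex. In particular, saddle connections and closed geodesics with direction in $J_\theta\setminus\{\theta\}$ lie in $R_\theta(Y)$.
\end{lem}

\begin{proof}
Choose $J_\theta$ so small that no segment with direction in $J_\theta$ joins the two lateral sides of a strip. Then one endpoint of the piece is on no lateral side. It lies in the strip or in the interior of an end. In both cases it is not a vertex, and $\gamma$ stops there.
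\end{proof}

The size of $J_\theta$ depends only on a lower bound for the widths of the strips and an upper bound for their lengths. The lemma gives
$$\Theta^\star\subset\{\theta: R_\theta(Y)\neq\emptyset\}\subset\Theta,$$
so $\Theta$ is closed. Conversely, the direction of a cylinder belongs to $\Theta^\star$, as one sees from the saddle connections crossing it.

\subsection{Twists}

Assume that $Y$ is parabolic and that $R=R_\theta(Y)$ is nonempty. Cylinders of $R$ are cylinders of $Y$, so $R$ is parabolic too. Since the moduli are commensurable, $R$ has an affine automorphism that fixes the boundaries of its cylinders of direction $\theta$ pointwise and whose derivative is a nontrivial shear along $\theta$. We call it, or its inverse, a \textit{twist}.

If $\theta'\neq\pm\theta$, then $R$ has a strip in direction $\theta'$, and this strip occupies a positive angle at some vertex. Therefore
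\begin{equation}\label{drop}
R_{\theta'}(R)\text{ has fewer triangles than }R.
\end{equation}

\begin{lem}\label{lattice}
A differential whose relative periods lie in a lattice $\Lambda$ is parabolic.
\end{lem}

\begin{proof}
Integration of $\phi$ maps the core to $\mathbb C/\Lambda$ with finite fibers, and sends the vertices to $0$. If $R_\theta$ is nonempty, it has a boundary saddle connection, so $\theta$ is the direction of a vector of $\Lambda$. Every regular trajectory of $R_\theta$ then covers a closed geodesic of the torus and is closed. The modulus of a cylinder is $|u\wedge w|/|u|^2$, where $u,w\in\Lambda$ are the holonomies of a waist curve and of a saddle connection crossing it. In a fixed direction these numbers are commensurable.
\end{proof}

\section{Saddle connections of parabolic surfaces}

\subsection{Families}

\begin{defn}
A \textit{family of depth $0$} is a nonzero vector of $\mathbb R^2$. A \textit{family of depth $j\geq1$} is an indexed collection
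$$F=(U^nw)_{n\geq0,\ w\in F'},\qquad Uw=w+\ell(w)\theta,$$
where $F'$ is a family of depth $j-1$, $\theta$ is a unit vector, and $\ell$ is a linear form that vanishes on $\theta$ and is positive on $D(F')$. Here $D(F')$ is the closure of the set of directions of $F'$.
\end{defn}

Thus a family of depth $j$ consists of vectors $U_1^{n_1}\cdots U_j^{n_j}w_0$ with $n_1,\dots,n_j\geq0$. We write $\theta_i,\ell_i$ for the data of $U_i$.

\begin{lem}\label{family}
Let $F$ be a family of depth $j$.
\begin{enumerate}
\item The set $D(F)^{\star j}$ is a single point, which is $\theta_1$ if $j\geq1$.
\item There is a polynomial map $W:[0,1]^j\to\mathbb R^2\setminus\{0\}$ such that, with $m_i=n_i+1$,
$$U_1^{n_1}\cdots U_j^{n_j}w_0=m_1\cdots m_j\,W(1/m_1,\dots,1/m_j).$$
For $j\geq1$, we have $|W(0)|=\ell_1(\theta_2)\cdots\ell_{j-1}(\theta_j)\ell_j(w_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear for $j=0$, and we argue by induction. The sets $U^nD(F')$ avoid $\theta$ and converge to it. Hence for $i\leq j-1$,
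$$D(F)^{\star i}=\{\theta\}\cup\bigcup_{n\geq0}U^nD(F')^{\star i}.$$
For $i=j-1$ this is a convergent sequence together with its limit, which proves (1).

For (2), observe that $U^nw=m\,(xw+(1-x)\ell(w)\theta)$, where $m=n+1$ and $x=1/m$. If $W'$ is the map of $F'$, we set
$$W(x,x')=xW'(x')+(1-x)\ell(W'(x'))\theta.$$
By induction, $W'(x')$ is a nonzero vector of the convex cone spanned by $D(F')$, so $\ell(W'(x'))>0$. It follows that $W$ takes its values in the convex cone spanned by $D(F)$. It does not vanish: $\ell(W)>0$ if $x>0$, and $W$ is a positive multiple of $\theta$ if $x=0$. The formula for $W(0)$ follows from the same recursion.
\end{proof}

\begin{prop}\label{decomp}
Let $Y$ be a parabolic polygonal surface and let $I$ be an arc meeting $\Theta$. The holonomies of the saddle connections with direction in $I$, counted with multiplicity, form a finite disjoint union of families. Their largest depth is $k-1$, where $k$ is the rank of the closure of $\Theta\cap I$.
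\end{prop}

\begin{proof}
We use induction on the largest number of triangles of $R_\theta(Y)$ for $\theta\in\overline I$. By compactness, $I$ is a finite disjoint union of points and of short open arcs $(\theta,\theta')$, where $\theta\in\overline I$ is one of the two endpoints and $\theta'\in J_\theta$ is the other. A single direction contains finitely many saddle connections, which are families of depth $0$.

By Lemma \ref{confine}, the saddle connections of $Y$ with direction in $(\theta,\theta')$ are those of $R=R_\theta(Y)$. There are none if $R$ is empty. Otherwise, let $U$ be the derivative of a twist of $R$ that moves $\theta'$ towards $\theta$. We define the \textit{window} $K=(\theta',U\theta']$, so that
$$(\theta,\theta')=\bigsqcup_{n\geq0}U^nK.$$
The $n$-th power of the twist is a bijection between the saddle connections of $R$ with direction in $K$ and those with direction in $U^nK$. The closure of $K$ avoids $\pm\theta$. By \eqref{drop}, the induction hypothesis applies to $R$ and $K$. Each resulting family $F'$ gives a family $(U^nw)_{n\geq0,\,w\in F'}$, and these account exactly for the arc $(\theta,\theta')$.

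The closure of $\Theta\cap I$ is the finite union of the sets $D(F)$. Taking derived sets commutes with finite unions, so the last claim follows from Lemma \ref{family}.
\end{proof}

\subsection{The zeta function}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{family}, a family of depth $j$ contributes to $Z(s,I)$ the series
$$\sum_{m_1,\dots,m_j\geq1}(m_1\cdots m_j)^{-s}f_s(1/m_1,\dots,1/m_j),\qquad f_s=|W|^{-s}.$$
As $W$ does not vanish, $f_s$ is smooth on the closed cube and entire in $s$. Each of its derivatives grows at most polynomially in $s$ on vertical strips. The series converges for $\operatorname{Re}s>1$, and we continue it by a classical argument. For a smooth function $f$ of one variable, Taylor's formula of order $r$ gives
$$\sum_{m\geq1}m^{-s}f(1/m)=\sum_{a<r}\frac{f^{(a)}(0)}{a!}\zeta(s+a)+\sum_{m\geq1}m^{-s-r}\int_0^1\frac{(1-u)^{r-1}}{(r-1)!}f^{(r)}(u/m)\,du.$$
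The last sum converges absolutely for $\operatorname{Re}s>1-r$. Applying this identity in each of the $j$ variables continues the series to that half-plane. Its poles are integers at most $1$, and away from them it has polynomial growth on vertical strips. At $s=1$, its leading term is $|W(0)|^{-1}(s-1)^{-j}$. These coefficients are positive, so Proposition \ref{decomp} gives (1).

We deduce (2) by Landau's method. For $r$ large, apply Perron's formula to the $r$-fold primitive of $N(L,I)$ and move the contour to $\operatorname{Re}s=1/2$. This primitive is equal to the residue at $s=1$ up to $O(L^{r+1/2})$. Since $N(L,I)$ is nondecreasing, it lies between the backward and forward $r$-th difference quotients of the primitive. With step $L^{1-\eta}$ and $\eta=1/(2r+2)$, we obtain
$$N(L,I)=\operatorname{Res}_{s=1}\frac{Z(s,I)L^s}{s}+O(L^{1-\eta}(\log L)^k).$$
The residue is $L\,Q(\log L)$, where $Q$ has degree $k-2$ and leading coefficient
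\begin{equation}\label{constant}
\frac1{(k-2)!}\sum_{F\text{ of depth }k-1}\frac1{\ell_1(\theta_2)\cdots\ell_{k-2}(\theta_{k-1})\,\ell_{k-1}(w_0)}.
\end{equation}
This proves (2).
\end{proof}

\begin{rem}
The same proofs apply to cylinders of finite area, counted by circumference. Their directions form $\Theta^\star$, so for $k\geq3$ their number has an expansion of the same type, with a polynomial of degree $k-3$.
\end{rem}

\subsection{Segments ending at an arbitrary point}

The free end of a slit is moved by the twists. We therefore need a bound that is uniform in the position of an endpoint. Set
$$G_0(L)=1,\qquad G_j(L)=(L+2)\log^{j-1}(L+2)\quad(j\geq1).$$
We will often use the following consequence of partial summation. If a multiset $E$ of numbers bounded away from $0$ has at most $\varepsilon R+O(1)$ elements in $[0,R]$ for every $R$, then
\begin{equation}\label{sum}
\sum_{r\in E,\ r\leq L}G_j(L/r)\leq(C\varepsilon+o(1))\,G_{j+1}(L),
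\end{equation}
where $C$ depends only on $j$.

A \textit{pencil} of $Y$ is a set of segments of one of the following two kinds:
\begin{itemize}
\item the segments from a vertex to a given point of $Y$;
\item the segments from a vertex to the interior of a given boundary side whose prolongation, in a chart around this side, passes through a given point of the plane.
\end{itemize}

\begin{lem}\label{pencil}
Let $Y$ be parabolic, and assume that the closure of $\Theta\cap I$ has rank at most $j+1$, where $j\geq0$. Then a pencil contains $O(G_j(L))$ segments with direction in $I$ and length at most $L$. The constant does not depend on the pencil.
\end{lem}

\begin{proof}
We follow the induction of Proposition \ref{decomp}. A single direction contributes $O(1)$ segments. Consider an arc $(\theta,\theta')$ and put $R=R_\theta(Y)$. By Lemma \ref{confine}, a segment of the pencil lies in $R$, except perhaps for a last piece in a strip. Only $O(1)$ segments are reduced to this piece, since they are then determined by the strip and their initial vertex. Deleting the last piece from the others, we obtain segments that belong to $O(1)$ pencils of $R$.

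If $R$ is nonempty, the window $K$ contains the direction of a saddle connection crossing a cylinder. Hence $j\geq1$, and the closure of $\Theta(R)\cap K$ has rank at most $j$. The segments of a pencil of $R$ that stop inside the first cylinder they enter are determined by their initial vertex and their number of turns. There are $O(1+L)$ of them.

Any other segment $\gamma$ crosses a whole cylinder. If its direction is in $U^nK$, it is the image under the $n$-th power of the twist of a segment $\gamma_0$ with direction in $K$. For each $n$, these segments $\gamma_0$ belong to one pencil. Moreover $|\gamma_0|\geq c$ and $|\gamma|\geq c(n+1)|\gamma_0|$ for a constant $c>0$. By induction, the total number is
$$O\Big(\sum_{1\leq n\leq CL}G_{j-1}(CL/n)\Big)=O(G_j(L)).\qedhere$$
\end{proof}

Suppose that a parabolic surface $A$ of rank $j+1$ is a union of cylinders of direction $\theta$. By twisting, if $A$ has a direction other than $\pm\theta$ in $\Theta(A)^{\star i}$, then $\pm\theta\in\Theta(A)^{\star(i+1)}$. Hence $\Theta(A)^{\star j}=\{\pm\theta\}$. In a compact arc avoiding $\pm\theta$, both the saddle connections and the segments of a pencil therefore number $O(G_{j-1}(L))$.

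\section{Veech surfaces with a slit}

Let $Y$ be the polygonal surface obtained by slitting $M$ along $\sigma$. We assume that $\sigma$ has holonomy $\lambda e$, where $e=(1,0)$ and $\lambda>0$. It goes from $p\in P$ to a point $q$.

We use the following results of Veech \cite{Ve}. A direction of $M$ is either minimal and without saddle connections, or \textit{periodic}, in which case $M$ is a union of cylinders with commensurable moduli. The periodic directions form finitely many orbits under the Veech group. In particular, if $\sigma$ is a saddle connection, then $Y$ is parabolic and Theorem \ref{B} follows from Theorem \ref{A}. From now on, $q\notin P$.

In each periodic direction we take the holonomy $v=(x_v,y_v)$ of a shortest saddle connection of $M$, and we denote by $\mathcal V$ the set of these vectors. If we send $v$ to $e$ by a matrix of determinant $\pm1$, we obtain one of finitely many surfaces, up to a horizontal shear. A saddle connection that is not parallel to $v$ crosses a cylinder of this surface. So there is $c_0>0$ such that
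\begin{equation}\label{wedge}
|w\wedge w'|\geq c_0
\end{equation}
for the holonomies of any two nonparallel saddle connections of $M$. Vectors that are consecutive in angular order span disjoint triangles, whence
\begin{equation}\label{box}
\#\{v\in\mathcal V:|x_v|\leq a,\ |y_v|\leq b\}\leq2+Cab.
\end{equation}

\subsection{Directions transverse to the slit}

Let $\theta\neq\pm e$. If $\theta$ is not periodic, $R_\theta(Y)$ is empty. If it is periodic, then $R_\theta(Y)=A\cup D$, where:
\begin{itemize}
\item $A$ is the union of the cylinders of $M$ whose interior is disjoint from $\sigma$;
\item $D$ is empty, unless $q$ lies inside a cylinder that $\sigma$ enters only once. In that case, $D$ is the annulus formed by the part of this cylinder beyond $q$.
\end{itemize}
We write $\widehat A$ for the surface obtained from $A\cup D$ by extending $D$ to a full copy of its cylinder, the new side being left unglued, and by unmarking $q$. Both $A$ and $\widehat A$ are parabolic. If $R_\theta(Y)$ is nonempty, we define $d_\theta\geq1$ so that $\widehat A$ has rank $d_\theta+1$. Otherwise we set $d_\theta=0$.

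\begin{lem}\label{local}
For $j\geq1$, we have $\theta\in\Theta^{\star j}$ if and only if $j\leq d_\theta$. If $d_\theta\geq1$, the number of saddle connections of length at most $L$ with direction in a small neighborhood of $\theta$ is $\asymp G_{d_\theta}(L)$.
\end{lem}

\begin{proof}
Away from $\pm e$, the set $\Theta^\star$ is the set of directions of closed geodesics of $Y$. A closed geodesic with direction in $J_\theta\setminus\{\theta\}$ lies in $A\cup D$. It cannot enter $D$, since it would then reach the boundary. Hence $\Theta^\star$, $\Theta(A)^\star$ and $\Theta(\widehat A)^\star$ coincide in a punctured neighborhood of $\theta$. This gives the first claim. It also shows that $A$ has rank $d_\theta+1$ if $d_\theta\geq2$.

A saddle connection of $A\cup D$ transverse to $\theta$ is either a saddle connection of $A$ or joins $q$ to a vertex of $\widehat A$. The upper bound follows from Theorem \ref{A} and Lemma \ref{pencil}. The lower bound follows from Theorem \ref{A} applied to $A$ if $d_\theta\geq2$, and from counting in a single cylinder if $d_\theta=1$.
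\end{proof}

\begin{proof}[Proof of Theorem \ref{B} when $\sigma$ is a proper part of a saddle connection]
A horizontal twist of $M$ fixes $\sigma$ pointwise, so it acts on $Y$. Its derivative $U$ has a compact fundamental arc $K$ in the open upper half-circle. Let $d$ be the maximum of $d_\theta$ on $K$. By Lemmas \ref{confine} and \ref{local} and compactness, the number of saddle connections of length at most $L$ with direction in $K$ is $O(G_d(L))$. It is $\asymp G_d(L)$ for a slightly larger arc; when $d=0$, this just says that some saddle connection crosses a horizontal cylinder.

On these arcs, $U^n$ multiplies lengths by a factor $\asymp|n|+1$. Summing over $n$ gives $N(L)\asymp G_{d+1}(L)$. Lemma \ref{local} and invariance under $U$ give $\Theta^{\star(d+1)}=\{\pm e\}$. Thus $k=d+2$.
\end{proof}

\subsection{Renormalization}

In the rest of the paper, the horizontal direction is not periodic. Up to reversing orientations, it is enough to count the saddle connections with holonomy $w=(x,y)$, $y>0$. We call $s=x/y$ the \textit{slope}. We write $M_s$ for the image of $M$ under $(x,y)\mapsto(x-sy,y)$. This map fixes $\sigma$ and makes the slope $s$ vertical.

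For $v\in\mathcal V$ with $y_v>0$ and slope $s_v$, we define \textit{normalized coordinates} $(x',y')$ by sending $v$ to $(1,0)$ and $e$ to $(0,y_v)$. The cylinders parallel to $v$ become horizontal, and $\sigma$ becomes an upward vertical segment of length $\lambda y_v$. For a vector $w=(x,y)$ of slope $s$, we have
\begin{equation}\label{coord}
x'=\frac y{y_v},\qquad\tau:=\frac{x'}{|y'|}=\frac1{y_v^2|s-s_v|},\qquad w=x'\Big(v\pm\frac e{\tau y_v}\Big).
\end{equation}

Let $C_v$ be the first cylinder entered by $\sigma$. We cut the normalized surface along the bottom of $C_v$. Along the side that has been separated from $C_v$, we glue the bottom of a second copy of $C_v$. The result is a parabolic surface $\widetilde M_v$, made of the cylinders other than $C_v$ and of two copies of $C_v$, each with one free side. Up to bounded shears, there are finitely many such surfaces. We define $d\geq1$ so that their largest rank is $d+1$.

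Let $\mathcal M$ be the space of surfaces in the $\mathrm{SL}_2(\mathbb R)$-orbit of $M$ equipped with an outgoing horizontal prong at a marked point. We keep only the connected component of $(M,\sigma)$. It is the quotient of the universal cover of $\mathrm{SL}_2(\mathbb R)$ by a lattice, and $s\mapsto M_s$ is a horocycle in $\mathcal M$.

Let $\Omega\subset\mathcal M$ be the set where the vertical direction is periodic. It is parametrized by finitely many copies of $S^1\times(0,\infty)$, from which it takes its topology. The first coordinate is the shear of the normalized surface, and the second is the length of a shortest vertical saddle connection. We write $\xi(v)=M_{s_v}\in\Omega$. Its second coordinate is $y_v$.

\begin{lem}\label{equi}
There is a smooth positive measure $\nu$ on $\Omega$ such that, for every relatively compact set $V\subset\Omega$ with negligible boundary,
$$\#\{v\in\mathcal V:y_v>0,\ |v|\leq R,\ \xi(v)\in V\}=(\nu(V)+o(1))R.$$
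\end{lem}

\begin{proof}
By Ratner's theorem \cite{Ra}, a unipotent orbit in the quotient of a connected Lie group by a lattice is equidistributed in a closed homogeneous subspace of finite volume. In $\mathcal M$, this means that a horocycle is either periodic or equidistributed for the Haar measure; for $\mathrm{SL}_2(\mathbb R)$ itself this is due to Dani and Smillie \cite{DS}. Our horocycle is not periodic, since the horizontal direction is not.

The set $V$ is transverse to the horocycle flow, as in the sections of \cite{AC}. By \eqref{wedge}, a thin flow box around it is embedded. Equidistribution in this box shows that the number of $v$ with $\xi(v)\in V$ and $|s_v|\leq S$ is $(\nu_0(V)+o(1))S$, for a smooth positive measure $\nu_0$. Since $|v|\sim|s_v|y_v$, cutting $V$ into slices where $y_v$ is nearly constant gives the result with $d\nu=d\nu_0/y_v$.
\end{proof}

\begin{lem}\label{rank}
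The rank of $Y$ is $k=d+2$.
\end{lem}

\begin{proof}
If $\theta$ is the direction of $v$, the surface $A$ is contained in $\widetilde M_v$, so $d_\theta\leq d$. Suppose that $\widetilde M_v$ has rank $d+1$ and that $\lambda y_v$ is less than the height of $C_v$. Then $A$ contains all the other cylinders and $D$ is nonempty, so $d_\theta=d$. These conditions define a nonempty open subset of $\Omega$. By Lemma \ref{equi}, they hold for a sequence of directions tending to the horizontal. Lemma \ref{local} now gives $\Theta^{\star(d+1)}=\{\pm e\}$.
\end{proof}

\subsection{Attaching saddle connections to periodic directions}

Fix a large constant $T$, depending only on $M$ and $\lambda$. We say that a saddle connection, or its slope, is \textit{attached} to $v$ if $\tau\geq T/\min(1,y_v)$. By \eqref{coord}, its length is then
\begin{equation}\label{length}
|w|=x'(|v|+O(1/T)).
\end{equation}

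\begin{lem}\label{bound}
The number of saddle connections of $Y$ attached to $v$ with $x'\leq B$ is $O(G_d(B))$. For each $T'$, the number of those with $\tau\leq T'$ is $O_{T'}(G_{d-1}(B))$. Both bounds are uniform in $v$.
\end{lem}

\begin{proof}
Those parallel to $v$ number $O(1)$. Orient the others upwards in the normalized surface, and let $\ell$ be the circumference of $C_v$. A segment leaving the bottom of $C_v$ makes a full turn at height $\ell/\tau$. If $T$ is large, this is less than both $\lambda y_v$ and the height of $C_v$. So the segment meets $\sigma$, unless it stops first at $q$. It follows that our saddle connections lift to $\widetilde M_v$, where $q$ has at most two lifts. Theorem \ref{A}, Lemma \ref{pencil} and the observation following it bound those with at least one end in $P$.

A saddle connection from $q$ to itself is a closed geodesic of $M$, and there is at most one in each direction. It cuts a cylinder in two parts, and $\sigma$ arrives at $q$ through one of them. The slit cannot enter the other part without crossing the geodesic. The other side of that part therefore contains a parallel saddle connection of $Y$ with ends in $P$ and no greater length. So the same bounds hold for these loops.
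\end{proof}

\begin{lem}\label{attach}
There are $H,C>0$ such that, with $O(L)$ exceptions, every saddle connection of $Y$ with $y>0$ and length at most $L$ is attached to some $v$ with $y_v\leq H$ and $|v|\leq CL$, and is not parallel to it.
\end{lem}

\begin{proof}
Fix $\delta>0$ with $\lambda\delta<c_0$. We first show that only $O(L)$ saddle connections have $0<|y|\leq\delta$. For those with both ends in $P$, or both ends at $q$, this follows from \eqref{box}.

Let $\gamma$ go from $q$ to $P$, with holonomy $w$. Tightening the path $\sigma\gamma$ across its corner at $q$ gives a convex chain of saddle connections of $M$. Their holonomies have the form $a\lambda e+bw$ with $a,b\in[0,1]$. By \eqref{wedge} they are all parallel, say to $v\in\mathcal V$. If there are $j$ of them, then $j|y_v|\leq\delta$ and $j|x_v|\leq L+\lambda$. The pair $(v,j)$ determines the chain, which starts next to $\sigma$ and has angle $\pi$ on the side of $q$ at each vertex. Hence it determines $\gamma$. By \eqref{box}, the number of pairs is $\sum_{j\leq CL}O(1+L/j^2)=O(L)$.

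Next, let $\mathcal K\subset\mathcal M$ be the compact set of surfaces with no saddle connection shorter than $1/T$. We claim that there is $H\geq1$ such that every slope $s$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $s$ is attached to some $v$ with $y_v\leq H$;
\item[(b)] $M_s\in\mathcal K$, and every vertical segment of $M_s$ of length $H$ crosses $\sigma$.
\end{enumerate}
If $M_s\notin\mathcal K$, some $v$ has $0<y_v\leq1$ and $y_v|s-s_v|\leq1/T$, so (a) holds. If the claim were false, we would thus have slopes $s_i$ that satisfy neither condition for $H=i$, with $M_{s_i}$ converging to some $m\in\mathcal K$.

If the vertical direction of $m$ is periodic, there are vectors $v_i$ with $y_{v_i}$ converging to a positive limit and $s_i-s_{v_i}\to0$. Then (a) holds for large $i$. Otherwise, the long vertical segments avoiding $\sigma$ accumulate on an infinite vertical path of $m$ that does not cross a short initial part of the prong. As there is no vertical saddle connection, this path contains a regular half-trajectory. This contradicts minimality and proves the claim.

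In case (b), a saddle connection with $y>\delta$ has $y\leq H$ and $|s|\leq L/\delta$. On a surface of $\mathcal K$, the number of segments of length at most $2H$ between points of $P\cup\{q\}$ is bounded, whatever the position of $q$. So each unit interval of slopes contains $O(1)$ such saddle connections, and their total number is $O(L)$.

In case (a), the inequality $y>\delta$ gives $x'>\delta/H$, and \eqref{length} gives $|v|\leq CL$. By \eqref{box} there are $O(L)$ such vectors $v$, and each is parallel to $O(1)$ saddle connections.
\end{proof}

\subsection{Counting near one periodic direction}

A point $\xi\in\Omega$ defines a normalized surface with a vertical slit. We call $\xi$ \textit{regular} if the slit meets $P$ only at its origin and $q$ lies in the interior of a cylinder. Regular points form an open set of full measure. Let $n_\xi(B,T')$ be the number of saddle connections of this slit surface with $0<x'\leq B$ and $T'\leq\tau<\infty$.

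\begin{lem}\label{cusp}
There is a bounded, locally constant function $\kappa\geq0$ on the regular set with the following property. For almost every $\xi_0$ and every $\varepsilon>0$, there is a neighborhood $V$ of $\xi_0$ such that, for all large $T'$,
$$\limsup_{B\to\infty}\ \sup_{\xi\in V}\Big|\frac{n_\xi(B,T')}{G_d(B)}-\kappa(\xi_0)\Big|\leq\varepsilon.$$
The function $\kappa$ is positive on the open set described in the proof of Lemma \ref{rank}.
\end{lem}

\begin{proof}
Near a regular point, the slit crosses a fixed sequence of cylinders, and the widths of the horizontal strips are bounded below. So for $T'$ large, Lemma \ref{confine} shows that we are counting saddle connections of $A\cup D$.

Those with $\tau$ in a bounded range number $O(G_{d-1}(B))=o(G_d(B))$. A bounded shear changes $\tau$ by $O(1)$ and $x'$ by a factor $1+O(1/\tau)$. We may therefore ignore both the shear and the value of $T'$, and regard $A$ as fixed. By Theorem \ref{A}, the saddle connections of $A$ contribute $(a+o(1))G_d(B)$, where $a>0$ exactly when $A$ has rank $d+1$.

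If $D$ is empty, we take $\kappa=a$. Otherwise, it remains to count the segments going up from $q$ to a vertex. We treat those going up and to the right; the others give the same result. Let $z$ be the height of $D$ and $\ell$ its circumference. Let $U$ be a horizontal twist of the normalized surface $M$, with shear $t>0$. It preserves $A\cup D$, forgetting the mark $q$, and it rotates the bottom circle of $D$.

Under $U^{-n}$, the segments from $q$ with $\tau\in[nt,(n+1)t)$ become the segments from
$$q_n=q+ntz\pmod\ell$$
with $\tau\in[0,t)$. If such a segment has height $h$, the original one has $x'=(nt+O(1))h$.

For almost every $\xi_0$, the rotation number $tz_0/\ell$ is irrational. Given finitely many intervals, there is then a block length such that, in every block of consecutive integers $n$ of that length, $q_n$ visits each interval with nearly the expected frequency. This remains true for all $q$, for all $z$ close to $z_0$, and after moving the ends of the intervals slightly. Thus the frequencies used below are uniform near $\xi_0$, up to an arbitrarily small error.

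Fix a large $\rho$, distinct from the heights of the segments at $z=z_0$. The segments from the bottom of $D$ to a vertex, with $\tau\in[0,t)$ and height at most $\rho$, fall into finitely many homotopy classes. In each class the height $h$ is fixed, and $\tau$ ranges over an interval of some length $\Delta$ that does not depend on $z$. The starting points then fill an interval of length $h\Delta$, counted with multiplicity on the circle. So this class contributes
$$\frac{h\Delta}\ell\cdot\frac B{th}=\frac\Delta{t\ell}B,$$
up to an arbitrarily small multiple of $B$. A ray issued from a vertex reaches the bottom of $D$ at most once. Hence, as $\rho\to\infty$, the sum of the numbers $\Delta/(t\ell)$ increases to a finite limit $b$. We have $b>0$, because of the rays issued from the top of $D$.

We now bound the segments of height greater than $\rho$. For $z=z_0$, let $E_\rho$ be the closure of the set of points on the bottom of $D$ from which starts a segment with $\tau\in[0,t]$ and height at least $\rho-1$. We claim that $\bigcap_\rho E_\rho$ is countable. If $u$ belongs to it, arbitrarily long segments start near $u$, with directions converging to some $\theta$. By Lemma \ref{confine}, $R_\theta(A\cup D)$ is nonempty, which leaves countably many possibilities for $\theta$. Moreover, $u$ is not in the interior of an end of a strip of direction $\theta$, for the segments would then stay in that strip. This leaves finitely many points $u$ for each $\theta$, and proves the claim.

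For $\rho$ large, $E_\rho$ is thus covered by finitely many open intervals of arbitrarily small total length. For $z$ close to $z_0$, a segment of height greater than $\rho$ starts in one of them. The corresponding integers $n$ have arbitrarily small density, and they satisfy $n\leq CB$. By Lemma \ref{pencil} applied to $\widehat A$, each contributes $O(G_{d-1}(CB/n))$. By \eqref{sum}, the total is an arbitrarily small multiple of $G_d(B)$.

The lemma follows, with $\kappa=a+2b$ if $d=1$ and $\kappa=a$ if $d\geq2$. There are finitely many possibilities for $A$ and for the cylinder containing $D$, so $\kappa$ is bounded. On the open set of Lemma \ref{rank}, we have $b>0$, and also $a>0$ if $d\geq2$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{B} when the direction of $\sigma$ is not periodic]
Take $H$ as in Lemma \ref{attach}, and let $\Omega_H$ be the part of $\Omega$ where the second coordinate is at most $H$. By \eqref{box}, its measure is finite.

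Fix $\varepsilon>0$. Choose finitely many disjoint, relatively compact sets $V_i\subset\Omega_H$ with negligible boundary, each contained in a neighborhood given by Lemma \ref{cusp} on which $\kappa$ is constant. We can arrange that they cover $\Omega_H$ up to measure $\varepsilon$. By Lemma \ref{equi}, and by \eqref{box} for small $y_v$, we can also arrange that the vectors with $0<y_v\leq H$ and $\xi(v)\notin\bigcup V_i$ number at most $2\varepsilon R+O(1)$ in the disk of radius $R$.

Choose $T'$ large enough for Lemma \ref{cusp}. On $\bigcup V_i$, the numbers $y_v$ are bounded above and below. After increasing $T'$, we see from \eqref{wedge} and \eqref{coord} that the conditions $\tau\geq T'$, for distinct $v$ with $\xi(v)\in\bigcup V_i$, define disjoint intervals of slopes, each attached to its vector $v$.

Among the saddle connections with $y>0$ and length at most $L$, we discard three groups:
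\begin{itemize}
\item the $O(L)$ exceptions of Lemma \ref{attach};
\item those attached to some $v$ with $y_v\leq H$, $|v|\leq CL$ and $\xi(v)\notin\bigcup V_i$, which number $(O(\varepsilon)+o(1))G_{d+1}(L)$;
\item those attached to some $v$ with $y_v\leq H$ and $|v|\leq CL$, and having $\tau\leq T'$, which number $O_{T'}(G_d(L))$.
\end{itemize}
The last two bounds follow from Lemma \ref{bound}, \eqref{length} and \eqref{sum}. Every remaining saddle connection is counted by exactly one of the functions $n_{\xi(v)}(\,\cdot\,,T')$ with $\xi(v)\in\bigcup V_i$. Conversely, these functions count distinct saddle connections of $Y$.

By \eqref{length}, the condition $|w|\leq L$ reads $x'\leq(1+o(1))L/|v|$ as $|v|\to\infty$. Any finite set of vectors $v$ contributes $O(G_d(L))$. The vectors for which $L/|v|$ is bounded contribute $O(L)$, since $x'$ is bounded below on $\bigcup V_i$. For the others we use Lemma \ref{cusp}. By Lemma \ref{equi} and partial summation,
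$$\sum_{\xi(v)\in V_i,\ |v|\leq L}G_d(L/|v|)=\Big(\frac{\nu(V_i)}d+o(1)\Big)L(\log L)^d.$$
We sum over $i$, take both orientations into account, and let $\varepsilon$ tend to $0$. This gives
$$\lim_{L\to\infty}\frac{N(L)}{L(\log L)^d}=\frac2d\int_{\Omega_H}\kappa\,d\nu.$$
The integral is finite. It is positive because $\kappa>0$ on an open set that meets $\Omega_H$. Finally, $d=k-2$ by Lemma \ref{rank}.
\end{proof}

\end{document}
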